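\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper]{geometry}

\newtheorem{main}{Theorem}
\renewcommand{\themain}{\Alph{main}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\renewcommand{\labelenumi}{\textup{(\arabic{enumi})}}

\newcommand{\ZZ}{\mathbb Z}
\newcommand{\NN}{\mathbb N}
\newcommand{\cK}{\mathcal K}
\newcommand{\cO}{\mathcal O}
\newcommand{\cB}{\mathcal B}
\newcommand{\CF}{\mathcal C}

\title{Defining finite sets and integers in rings of continuous definable functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
Let $\CF(X)$ be the ring of continuous definable functions on a definable set $X$,
over an expansion of an ordered or valued field $K$. Under weak hypotheses,
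Darni\`ere and Tressl showed that $\CF(X)$, with a predicate for its unit ball,
interprets $\ZZ$ and defines the functions with values in a copy of $\ZZ$. We give a
short, self-contained proof of both theorems. It rests on one fact: inside
$\CF(X)$ one can quantify over the finite subsets of $K$.
\end{abstract}

\tableofcontents

\section{Introduction}

We give a simpler proof of the two main theorems of Darni\`ere and Tressl \cite{DT} on
defining integers in rings of continuous definable functions. We first describe the
idea and its background informally, and then state the results.

A field becomes much more expressive when one may quantify over its finite subsets. In
characteristic $0$, an element $y$ is a natural number exactly when some finite set
contains $0$ and contains $z+1$ for each of its elements $z\neq y$. Definitions of
this kind go back to R.~Robinson \cite{RR}. Fields with their finite subsets were
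related to polynomial rings by Bauval \cite{Ba}, and to posets of curves by
Berarducci and Gallinaro \cite{BG}, who also define cyclic multiplicative groups in
this way. For related work on lattices of closed sets see \cite{Tr}.

In a polynomial ring, a finite set is coded as the set of roots of a polynomial. In a
ring of continuous functions it can be coded as a set of slopes. The model is the
curve $\prod_{c\in F}(y-cx)=0$, along which the limit values of $y/x$ at the origin
are the elements of $F$. We take the use of limit values from \cite{DT}, where
Cherlin \cite{Ch} is named as a main inspiration.

\medskip\noindent
\textbf{Statement of the results and comparison of the proofs.}

\medskip\noindent
Let $K$ be an ordered field with $\cO=[-1,1]$, or a non-trivially valued field with
valuation ring $\cO$. Let $\cK$ be an expansion of $(K,+,\cdot,\cO)$. The basic
hypothesis is:
\begin{description}
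\item[(BFin)] A definable subset of $K$ is finite as soon as it is closed, bounded
and discrete.
\end{description}
For definable $X\subseteq K^m$, let $\CF(X)$ be the ring of continuous definable
functions $X\to K$. Let $\CF(X,D)$ consist of those with values in $D\subseteq K$, and
put $\cB=\CF(X,\cO)$. If $\tau\in K^\times$ has infinite order, the bijection
$n\mapsto\tau^n$ carries the ring structure of $\ZZ$ to $\tau^\ZZ$. The remaining
terms are recalled in Section~\ref{se:setup}.

\begin{main}\label{th:A}
Assume {\rm(BFin)}, let $0<|\tau|<1$, and suppose that $X$ has arbitrarily many germs
at $a\in X$.
\begin{enumerate}
\item If $K$ has characteristic $0$, in particular if $\cO=[-1,1]$, then
$(\CF(X),\cB)$ defines the ring $\{h: h(a)\in\ZZ\}$.
\item In every characteristic $(\CF(X),\cB)$ defines the set $\{h:h(a)\in\tau^\ZZ\}$,
and evaluation at $a$ on this set is an interpretation of the ring $\tau^\ZZ$.
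\end{enumerate}
In particular $(\CF(X),\cB)$ interprets $(\ZZ,+,\cdot)$.
\end{main}

\begin{main}\label{th:B}
Assume {\rm(BFin)} and {\rm(Dim)}, and let $0<|\tau|<1$. Suppose either that $X$ has
local dimension at least $2$ at each of its points (for instance, pure dimension
$d\geq2$), or that $K$ is valued in a $\ZZ$-group and $X$ has no isolated point.
\begin{enumerate}
\item If $K$ has characteristic $0$, then $(\CF(X),\cB)$ defines $\CF(X,\ZZ)$.
\item In every characteristic $(\CF(X),\cB)$ defines $\CF(X,\tau^\ZZ)$ and its ring
operations.
\end{enumerate}
\end{main}

These statements contain Theorems A and B of \cite{DT}. Their first items are slightly
stronger than there, since no definable order is required; they apply to the $p$-adic
field, for example. We also recover the uniform version \cite[Theorem~5.5]{DT} and the
stratified version \cite[Theorem~6.7]{DT}, in Remark~\ref{re:uniform} and
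Theorem~\ref{th:strata}.

The only earlier proof known to us is that of \cite{DT}. Ours simplifies it in four
places.
\begin{itemize}
\item The Nullstellensatz for the Jacobson radical \cite[Section~3]{DT} is not needed.
It suffices that two functions without a common zero generate the unit ideal. This
takes a few lines, in any characteristic.
\item Additive and multiplicative ``chunks'', and the formulas axiomatizing them
\cite[5.3--5.5]{DT}, disappear. We use (BFin) once, to recognize which sets of limit
values are finite. All the arithmetic then takes place in $K$.
\item No separating functions have to be constructed on open subsets of $K^r$
\cite[6.4]{DT}. Two coordinate functions already code every finite set.
\item Theorem~\ref{th:B} needs no formula for local dimension \cite[6.2, 6.3]{DT}. The
points at which all finite sets are coded form a definable set, and we test a
function at those points.
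\end{itemize}
No result of \cite{DT} is assumed. Steps adapted from that paper are credited where
they occur.

\section{Set up and auxiliary functions}\label{se:setup}

Definable means definable with parameters. We write $|\cdot|$ for the absolute value,
or for the valuation $v$ in multiplicative notation, so that $|y|\leq|z|$ means
$y\in z\cO$. In the ordered case the order is definable, since $y\geq0$ means
$|y-1|\leq|y+1|$. Balls in $K^m$ refer to $\|x\|=\max_i|x_i|$. A subset of $K$ is
bounded if it lies in some $r\cO$. We fix a non-empty definable $X\subseteq K^m$, put
$A=\CF(X)$, and identify $K$ with the constant functions. Notation such as $\{f=0\}$
refers to points of the domain of $f$. The next two definitions are those of
\cite{DT}.

\begin{definition}\label{de:germs}
The set $X$ has \textbf{arbitrarily many germs} at $a\in X$ if for each $k\geq1$ there
are a definable neighborhood $U$ of $a$ in $X$, functions $s_1,\dots,s_k\in\CF(U)$ and
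bounded functions $\delta_1,\dots,\delta_k\in\CF(U\setminus\{a\})$ as follows. The
point $a$ is a non-isolated zero of each $s_i$; the sets $S_i=\{s_i=0\}\setminus\{a\}$
are pairwise disjoint; and whenever $i\neq j$, we have $\delta_i=1$ on $S_i$ and
$\delta_i=0$ on $S_j$.
\end{definition}

\begin{definition}
For any non-empty $Y\subseteq K^n$, let $\dim Y$ be the largest $d$ such that some
coordinate projection of $Y$ to $K^d$ has non-empty interior; put
$\dim\emptyset=-\infty$. The \textbf{local dimension} $\dim(Y,a)$ is the least value
of $\dim(B\cap Y)$ for open balls $B$ centered at $a$. Put
$\Delta_d(Y)=\{a\in Y:\dim(Y,a)=d\}$. Pure dimension $d$ means $Y=\Delta_d(Y)$.

A point $a\in Y$ belongs to $W_d(Y)$ if, for some open ball $B$ centered at $a$, a
coordinate projection $\pi$ maps $B\cap Y$ homeomorphically onto an open subset of
$K^d$. We call $(B,\pi)$ a \textbf{chart} at $a$. If $Y$ is definable, so are
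$\Delta_d(Y)$ and $W_d(Y)$.

Of the axioms \textbf{(Dim)} in \cite[Definition~2.3]{DT} we use only the following
two, and only in Section~\ref{se:global}. For every non-empty definable $Y$, of
dimension $d$,
\begin{align}
\dim(\overline Y\setminus Y)&<d,\label{eq:frontier}\\
\dim(Y\setminus W_d(Y))&<d.\label{eq:chart}
\end{align}
\end{definition}

\begin{lemma}[{cf.\ \cite[Lemma~4.1]{DT}}]\label{le:aux}
Let $a\in X$ and let $B$ be an open ball centered at $a$.
\begin{enumerate}
\item There are $p_a\in A$ with $\{p_a=0\}=\{a\}$ and $\beta_B\in\cB$ with
$\{\beta_B\neq0\}=B\cap X$.
\item If $g\in A$ and $u\in\CF(\{g\neq0\})$ is bounded, then $gu$, extended by $0$,
belongs to $A$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) In the ordered case take $p_a(x)=\|x-a\|$ and $\beta_B=\max(0,1-p_a/r)$, where
$r>0$ is the radius of $B$. In the valued case let $\beta_B$ be the indicator function
of the clopen set $B\cap X$, and let $p_a(x)$ be the first coordinate of $x-a$ of
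maximal absolute value. The index of this coordinate is locally constant away from
$a$, and $|p_a(x)|=\|x-a\|$, so $p_a$ is continuous.

(2) As $u$ is bounded, $gu$ tends to $0$ at the zeros of $g$.
\end{proof}

\section{Definability of points}

\begin{lemma}\label{le:points}
Let $f,g,p\in A$.
\begin{enumerate}
\item The functions $f$ and $g$ have no common zero if and only if $fA+gA=A$.
\item The function $p$ has exactly one zero if and only if $A/pA$ is a local ring.
Explicitly: $p$ is not a unit, and for all $h\in A$ one of $h$, $1-h$ is invertible
modulo $p$.
\item If $\{p=0\}=\{a\}$, then
\[
f(a)=0\iff fA+pA\neq A,\qquad
|f(a)|\leq|g(a)|\iff\exists b\in\cB\ \ (f-bg)(a)=0.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
(1) A common zero clearly makes the ideal proper. If there is none, we find in $fA+gA$
a function without zeros, hence a unit. In the ordered case take $f^2+g^2$. In the
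valued case $X$ is the disjoint union of the open sets $\{f\neq0,\ |g/f|\leq1\}$ and
$\{g\neq0,\ |f/g|<1\}$. So the indicator function $e$ of the first set lies in $A$,
and we take $ef+(1-e)g$.

(2) By (1), the condition says that $p$ has a zero and that no $h\in A$ takes both
values $0$ and $1$ on $\{p=0\}$. Any two distinct points are sent to $0$ and $1$ by
some affine function.

(3) The first equivalence follows from (1). The second holds because evaluation at $a$
maps $\cB$ onto $\cO$.
\end{proof}

As in \cite{DT}, we represent a point of $X$ by any function having it as its only
zero. Call a condition on functions and points \textbf{expressible} if, under this
representation, it is given by a parameter-free formula of $(A,+,\cdot,\cB)$. By
Lemma~\ref{le:points}, the conditions $f(a)=0$ and $|f(a)|\leq|g(a)|$ are expressible,
and expressible conditions are closed under quantification over points as well as over
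functions.

\section{Constructing integers using finite sets of limit values}

For a triple $\sigma=(f,g,s)\in A^3$ let $\Gamma_\sigma\subseteq X\times K$ be the
graph of $f/g$ on $\{s=0,\ g\neq0\}$. Following \cite[Section~5]{DT}, consider its set
of limit values at $a\in X$,
\[
L_a(\sigma)=\{c\in K:(a,c)\in\overline{\Gamma_\sigma}\}.
\]
This set is closed in $K$ and definable in $\cK$. The formula in the next proof is a
reduced form of the one in \cite[Lemma~5.1]{DT}.

\begin{lemma}\label{le:limit}
The condition $h(a)\in L_a(\sigma)$ is expressible. Under {\rm(BFin)}, so is the
condition that $L_a(\sigma)$ is finite.
\end{lemma}

\begin{proof}
For $e\in A$ with $e(a)\neq0$, the tube
\[
T_e=\{(x,y)\in X\times K:|y-h(x)|<|e(x)|\}
\]
is a neighborhood of $(a,h(a))$, by continuity of $(y-h(x))/e(x)$ at that point.
Conversely, as $h$ is continuous, every neighborhood of $(a,h(a))$ contains a set
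$\{(x,y):x\in B\cap X,\ |y-h(x)|<|\varepsilon|\}$, with $B$ an open ball centered at
$a$ and $\varepsilon\in K^\times$. This set contains $T_{\varepsilon\beta_B}$. Hence
$h(a)\in L_a(\sigma)$ if and only if $\Gamma_\sigma$ meets every tube, that is,
\[
\forall e\,\Bigl(e(a)\neq0\ \to\ \exists x\,\bigl(s(x)=0\ \wedge\
|(f-hg)(x)|<|(eg)(x)|\bigr)\Bigr).
\]
Note that the strict inequality forces $g(x)\neq0$.

By (BFin), the closed definable set $L_a(\sigma)$ is finite if and only if there is
$\varepsilon\in K^\times$ such that $|\varepsilon|\leq|c-c'|$ and
$|\varepsilon c|\leq1$ for all distinct $c,c'\in L_a(\sigma)$. To express this, write
$\varepsilon,c,c'$ as values at $a$ of quantified functions.
\end{proof}

\begin{definition}
A point $a\in X$ is \textbf{rich} if every finite subset of $K$ equals $L_a(\sigma)$
for some $\sigma\in A^3$. A \textbf{weak formula} is a parameter-free formula of
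$(K,+,\cdot,\cO)$ which may also use quantifiers over finite subsets of $K$, and
membership in these subsets.
\end{definition}

\begin{theorem}\label{th:transfer}
Assume {\rm(BFin)}. Richness is expressible. For every weak formula
$\varphi(y_1,\dots,y_n)$ there is an expressible condition $\varphi^*$ such that, for
every rich point $a$ and all $h_1,\dots,h_n\in A$,
\[
\varphi^*(a,h_1,\dots,h_n)\iff K\models\varphi\bigl(h_1(a),\dots,h_n(a)\bigr).
\]
\end{theorem}

\begin{proof}
We have $L_a(0,0,0)=\emptyset$. So, by induction on the size of a finite set, $a$ is
rich if and only if for every $\sigma$ with $L_a(\sigma)$ finite and every $h\in A$
there is $\sigma'$ with $L_a(\sigma')=L_a(\sigma)\cup\{h(a)\}$. This is expressible by
Lemma~\ref{le:limit}.

To obtain $\varphi^*$, replace each field variable by $h(a)$, with $h$ ranging over
$A$. Replace each set variable by $L_a(\sigma)$, with $\sigma$ ranging over the
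triples for which this set is finite. The result is expressible by
Lemmas~\ref{le:points} and~\ref{le:limit}. At a rich point it has the same meaning as
$\varphi$, because $h(a)$ runs through $K$ and $L_a(\sigma)$ runs through all finite
subsets of $K$.
\end{proof}

Say that $f/g$ \textbf{attains} $c\in K$ near $a$ if $a$ lies in the closure of
$\{g\neq0,\ f=cg\}$.

\begin{lemma}\label{le:rich}
Suppose that for every finite $F\subseteq K$ there are $f,g\in A$ such that $f/g$
attains each element of $F$ near $a$. Then $a$ is rich. This is the case if $X$ has
arbitrarily many germs at $a$.
\end{lemma}

\begin{proof}
Put $s=\prod_{c\in F}(f-cg)$ and $\sigma=(f,g,s)$. Then $\Gamma_\sigma$ is the union
of the finitely many sets $\{g\neq0,\ f=cg\}\times\{c\}$ with $c\in F$. Hence
$L_a(\sigma)=F$.

For the last assertion we use the linear combination of \cite[Lemma~5.2]{DT}. List a
non-empty $F$ as $c_1,\dots,c_k$ with $k\geq2$, allowing repetitions. Take
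$U,S_i,\delta_i$ from Definition~\ref{de:germs}, and an open ball $B$ centered at $a$
with $B\cap X\subseteq U$. By Lemma~\ref{le:aux}, the functions $g=p_a\beta_B$ and
$f=g\sum_ic_i\delta_i$ (extended by $0$) lie in $A$. On $S_i\cap B$ we have $g\neq0$
and $f=c_ig$, and $a$ lies in the closure of this set.
\end{proof}

The remaining step concerns the field alone and is classical; see \cite{RR,BG}, and
\cite{JR} for the passage from divisibility to multiplication.

\begin{lemma}\label{le:arith}
The relations $y\in t\ZZ$ and $(t\neq0\wedge y\in t^\ZZ)$ are given by weak formulas
in $y,t$. If $\tau\in K^\times$ has infinite order, the ring operations of $\tau^\ZZ$
are given by weak formulas with $\tau$ substituted for one variable.
\end{lemma}

\begin{proof}
Let $G$ be the additive or the multiplicative group of $K$, written multiplicatively,
and let $y,t\in G$. Consider the finite sets $F\subseteq G$ with $1\in F$ and
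$t\cdot(F\setminus\{y\})\subseteq F$. We claim that $y\in t^\NN=\{1,t,t^2,\dots\}$ if
and only if such sets exist and all of them contain $y$. If $y=t^n$ with $n\geq0$
minimal, then $\{1,t,\dots,t^n\}$ is the least such set. If $y\notin t^\NN$ and such a
set exists, it contains $t^\NN$. Then $t^\NN$ is finite, so it is itself such a set,
and it omits $y$. This proves the claim. Finally, $y\in t^\ZZ$ means that $y$ or
$y^{-1}$ lies in $t^\NN$.

On the exponents of $\tau$ we can now define addition (the product of $K$), the
condition $n\geq0$ (by $\tau^n\in\tau^\NN$), and divisibility $n\mid k$ (by
$\tau^k\in(\tau^n)^\ZZ$). The number $q(n)=n(n+1)$ is the unique non-negative integer
whose multiples are the common multiples of $n$ and $n+1$. Multiplication is then
defined by $2nk=q(n+k)-q(n)-q(k)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:A}]
The point $a$ is rich by Lemma~\ref{le:rich}, and $\tau$ has infinite order. Apply
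Theorem~\ref{th:transfer} to the formulas of Lemma~\ref{le:arith}, with $p_a$ and the
constant function $\tau$ as parameters. This defines the preimages, under evaluation
at $a$, of $\ZZ$, of $\tau^\ZZ$, and of the graphs of the ring operations of
$\tau^\ZZ$. The relation $h(a)=h'(a)$ is definable by Lemma~\ref{le:points}.
\end{proof}

\begin{remark}\label{re:uniform}
None of our formulas depends on $\cK$ or $X$. Leaving $t$ free in
Lemma~\ref{le:arith}, we get two fixed parameter-free formulas in $(h,p_a,t)$ which,
under (BFin) and at every rich point $a$, express $h(a)\in t(a)\ZZ$ and
$h(a)\in t(a)^\ZZ$ (the latter for $t(a)\neq0$). This contains
\cite[Theorem~5.5]{DT}.

If $\cO$ is definable in the pure field $K$, then $\cB$ is definable in the pure ring
$A$, as noted in \cite[Remark~4.4]{DT}. Indeed, for a formula $\varphi$ of the
language of rings, $\varphi^*$ does not mention $\cB$ and has the intended meaning at
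every point. So $\cB$ can be omitted from all our statements when $K$ is, for example,
a real closed field with its order or a $p$-adically closed field with its
$p$-valuation.
\end{remark}

\section{Defining integer valued functions using rich points}\label{se:global}

In this section we assume (BFin) and (Dim). Put $k_0=1$ if $K$ is valued in a
$\ZZ$-group, that is, a group elementarily equivalent to $(\ZZ,+,\leq)$. This covers
condition (Z) of \cite{DT}. Otherwise put $k_0=2$.

\begin{lemma}\label{le:chart}
If $k\geq k_0$, then every point $a\in W_k(X)$ is rich.
\end{lemma}

\begin{proof}
We apply Lemma~\ref{le:rich}. Let $(B,\pi)$ be a chart at $a$. The map
$x\mapsto\pi(x)-\pi(a)$ sends each neighborhood of $a$ in $X$ onto a neighborhood of
$0$ in $K^k$. Let $g\in A$ be its first coordinate.

If $k\geq2$, let $f$ be its second coordinate. For any $c\in K$, each neighborhood of
$0$ contains a point $(t,ct,0,\dots,0)$ with $t\neq0$. So $f/g$ attains every element
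of $K$ near $a$.

If $k=1$, let $c_1,\dots,c_n\in K$. On $\{g\neq0\}$ put $u(x)=c_i$ when
$v(g(x))\equiv i\pmod n$. This function is definable, locally constant and bounded, so
$f=gu$ lies in $A$ by Lemma~\ref{le:aux}. Each congruence class is cofinal in the
value group, so $f/g$ attains each $c_i$ near $a$.
\end{proof}

\begin{lemma}\label{le:test}
Let $k\geq k_0$, let $h\in A^n$, and let $D\subseteq K^n$ be a set of dimension $0$,
not necessarily definable. If $h(a)\in D$ for all rich $a\in\Delta_k(X)$, then
$h(\Delta_k(X))\subseteq D$.
\end{lemma}

\begin{proof}
The definable set $W=W_k(X)\cap\Delta_k(X)$ is dense in $\Delta_k(X)$ (cf.\
\cite[Lemma~6.1]{DT}). Indeed, if $B$ is a sufficiently small open ball centered at a
point of $\Delta_k(X)$, then $\dim(B\cap X)=k$, and \eqref{eq:chart} gives
$b\in W_k(B\cap X)\subseteq W_k(X)$. We have $\dim(X,b)\leq k$ because $b\in B$, and
$\dim(X,b)\geq k$ because of the chart at $b$. Thus $b\in B\cap W$.

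By Lemma~\ref{le:chart}, $h(W)\subseteq D$. So $h(W)$ is a definable set of dimension
at most $0$, and it is closed by \eqref{eq:frontier}. By continuity,
$h(\Delta_k(X))\subseteq\overline{h(W)}=h(W)\subseteq D$.
\end{proof}

\begin{remark}\label{re:dimzero}
For $0<|\tau|<1$ the set $\tau^\ZZ$ has dimension $0$, since $K$ has no isolated point
while the open set $\{y:|\tau^{n+1}|<|y|<|\tau^{n-1}|\}$ isolates $\tau^n$ in
$\tau^\ZZ$. Hence the graphs of its ring operations have dimension $0$ too.

Every set $t\ZZ$ also has dimension $0$. It suffices to treat $\ZZ$ in characteristic
$0$. If the group $\ZZ$ had interior, it would contain $r\cO$ for some $r\neq0$. But
$\cO$ contains $1/2$ or $1/3$, because $2$ and $3$ cannot both lie in a proper ideal.
So the integer $r$ would be divisible by all powers of $2$ or by all powers of $3$,
which is impossible.
\end{remark}

\begin{proof}[Proof of Theorem~\ref{th:B}]
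By \eqref{eq:chart} with $d=0$, points of local dimension $0$ are isolated. So under
either hypothesis $X=\bigcup_{k\geq k_0}\Delta_k(X)$. Let $D$ be $\ZZ$, or $\tau^\ZZ$,
or the graph of a ring operation of $\tau^\ZZ$. Let $\varphi(y,\tau)$ define $D$ as in
Lemma~\ref{le:arith}. By Theorem~\ref{th:transfer}, Lemma~\ref{le:test} and
Remark~\ref{re:dimzero}, for every function (or triple of functions) $h$,
\[
h(X)\subseteq D\iff\forall a\,\bigl(a\text{ is rich}\to\varphi^*(a,h,\tau)\bigr),
\]
and the right hand side is an expressible condition on $h$ and $\tau$.
\end{proof}

Both main theorems are now proved. For completeness we deduce the version for
individual strata, which contains \cite[Theorem~6.7]{DT}. Its statement involves local
dimension, which we express by chains of zero sets, as in
\cite[Proposition~6.3]{DT}.

\begin{theorem}\label{th:strata}
Let $\Delta$ be a union of sets $\Delta_k(X)$ with $k_0\leq k\leq m$, and let
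$\tau\in K^\times$. Let $D=\tau\ZZ$, or let $D=\tau^\ZZ$ with $|\tau|\neq1$. Then
$\{h\in A:h(\Delta)\subseteq D\}$ is definable in $(A,\cB)$ from the parameter $\tau$,
and so is its subset of functions vanishing outside $\Delta$.
\end{theorem}

\begin{proof}
When $D=\tau^\ZZ$ we may assume $|\tau|<1$, replacing $\tau$ by $1/\tau$. By
Lemma~\ref{le:test}, we can use the formula of the preceding proof with $a$ restricted
to $\Delta$. So it suffices to express $\dim(X,a)\geq k$ for each $k$. The sets
$\{e\neq0\}$ with $e\in A$ form a basis of $X$ by Lemma~\ref{le:aux}, so this condition
means that $\dim\{e\neq0\}\geq k$ whenever $e(a)\neq0$.

We claim that $Y=\{e\neq0\}$ has dimension at least $k$ if and only if there are
$u,f_1,\dots,f_k\in A$ such that the sets $Y_i=\{eu\neq0,\ f_1=\dots=f_i=0\}$, for
$0\leq i\leq k$, satisfy
\[
Y_k\neq\emptyset\qquad\text{and}\qquad
Y_i\subseteq\overline{Y_{i-1}\setminus Y_i}\quad(1\leq i\leq k).
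\]
This is expressible, since closure can be described using the same basis.

Given such sets, \eqref{eq:frontier} applied to $Y_{i-1}\setminus Y_i$ yields
$\dim Y_i<\dim Y_{i-1}$, so $\dim Y\geq k$. Conversely, let $\dim Y=d\geq k$. By
\eqref{eq:chart} there is $b\in W_d(Y)$, with a chart $(B,\pi)$. Take $u=\beta_B$, and
let $f_i$ be the $i$-th coordinate of $\pi(x)-\pi(b)$. Then $\pi$ identifies $Y_0$ with
an open subset of $K^d$, and the $Y_i$ with its intersections with nested affine
subspaces of codimension $i$ through $\pi(b)$. Each of these subspaces is nowhere
dense in the preceding one, which gives the displayed conditions.
\end{proof}

\end{document}
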